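\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ch{\operatorname{ch}}
\def\Ch{\operatorname{Ch}}
\def\ind{\operatorname{ind}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\maA{\mathcal A}
\def\maE{\mathcal E}
\def\maG{\mathcal G}
\def\maH{\mathcal H}
\def\maL{\mathcal L}
\def\maS{\mathcal S}
\def\bA{\mathbf A}
\def\bK{\mathbf K}
\def\bM{\mathbf M}
\def\hK{\widehat K}
\def\hind{\widehat{\operatorname{ind}}}

\begin{document}

\title[A splitting principle for gerbes]{A splitting principle for gerbes and the index theorem for arbitrary twists}
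\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gerbe, Twisted $K$-theory, Differential $K$-theory, Family index.}
\subjclass[2020]{19L50, 19K56, 58J28.}

\begin{abstract}
We prove that the twisted $K$-theory of any gerbe on a compact manifold, torsion or not, is a direct summand of the ordinary $K$-theory of a closed manifold, and that it is described completely by vector bundles of finite rank. We deduce that twisted differential $K$-theory is unique, and we obtain the families index theorem in this theory with no assumption on the Dixmier--Douady class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a fibration $\pi\colon M\to B$ of compact manifolds and a gerbe $\maL$ on $B$ with Dixmier--Douady class $\delta\in H^3(B,\Z)$. A projective family of elliptic operators along $\pi$ has an index in the twisted $K$-group $K^0_\maL(B)$. Mathai, Melrose and Singer computed it for torsion $\delta$ \cite{MMS1} and for certain decomposable $\delta$ \cite{MMS2}. Benameur and Gorokhovsky \cite{BG} proved the cohomological formula for Dirac operators, by the superconnection method, whenever $\pi^*\delta$ is torsion.

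This hypothesis is the natural limit of their setting, because twisted vector bundles of finite rank exist only for torsion gerbes. It is also a serious restriction: if $B=S^3$ and $\delta\neq0$, no fibration satisfies it (Remark \ref{sphere}). Moreover, the cohomological formula loses torsion, while the $K$-theoretic one loses the differential forms. For $\delta=0$ the two are united by the index theorem of Freed and Lott in differential $K$-theory \cite{FL}.

We show that bundles of finite rank suffice for every gerbe, if one changes the base rather than the fiber. A \emph{splitting} of $\maL$ is a triple $(N,f,T)$, where $N$ is a compact manifold, $f\colon N\to B$ is a smooth map, and $T$ is an $f^*\maL$-twisted Hermitian line bundle with connection. We do not ask $f$ to be a submersion. A class $x\in K^*_\maL(B)$ gives an ordinary class
\[
x_T=f^*x\otimes T^{-1}\in K^*(N).
\]
A \emph{descent class} is a family of elements $y_T\in K^*(N)$, one for each isomorphism class of splittings, such that
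\begin{equation}\label{descent}
y_{g^*T}=g^*y_T,\qquad y_{T\otimes L}=L^{-1}\cdot y_T
\end{equation}
for every smooth map $g\colon N'\to N$ and every ordinary Hermitian line bundle with connection $L$ on $N$. Thus a descent class consists of virtual bundles of finite rank. It involves no choice of isomorphisms and no cocycle condition. The family $(x_T)$ is an example.

\begin{theorem}\label{main}
Let $\maL$ be any gerbe on a compact manifold $B$.
\begin{enumerate}
\item There is a splitting $(N,f,T)$, with $N$ closed, such that the map $K^*_\maL(B)\to K^*(N)$, $x\mapsto x_T$, is split injective.
\item The map $x\mapsto(x_T)$ is an isomorphism from $K^*_\maL(B)$ onto the group of descent classes. The same holds for $K^*\otimes\Lambda$, for any abelian group $\Lambda$, and hence for twisted de Rham cohomology.
\end{enumerate}
\end{theorem}

For a torsion gerbe, part (1) is the projective bundle theorem. For a general gerbe it still implies that an identity in twisted $K$-theory which is natural in the base holds as soon as it holds in the untwisted case.

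The conditions \eqref{descent} also make sense in ordinary differential $K$-theory $\hK(N)$. Denote the resulting group of descent classes by $\hK_\maL(B)$.

\begin{theorem}\label{unique}
The groups $\hK_\maL(B)$ form a differential refinement of twisted $K$-theory, in the sense of Definition \ref{refinement}. Every differential refinement is isomorphic to this one, by a unique natural isomorphism respecting the structure maps. For each $(B,\maL)$ there is a single splitting for which $\hK_\maL(B)\to\hK(N)$ is injective.
\end{theorem}

An element $x\in\hK_\maL(B)$ has an underlying class $I(x)\in K^0_\maL(B)$ and a curvature form $R(x)$, and an odd form $\phi$ defines an element $a(\phi)$. Suppose now that the fibers of $\pi$ are closed, oriented, Riemannian and of even dimension, and fix a horizontal distribution. Let $\maS$ be the gerbe of spin structures of $T(M|B)$.

\begin{theorem}\label{index}
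For every gerbe $\maL$ on $B$ there is a unique homomorphism
\[
\hind\colon \hK_{\pi^*\maL\otimes\maS}(M)\longrightarrow\hK_\maL(B)
\]
which over each splitting is the analytic index of ordinary families of Dirac operators. It has the following properties.
\begin{enumerate}
\item If $\pi_!$ denotes the Gysin map of twisted $K$-theory, then
\[
I(\hind\,x)=\pi_!I(x),\qquad R(\hind\,x)=\int_{M|B}\widehat A(M|B)\wedge R(x).
\]
\item If $x$ is the class of a horizontally $\maL$-twisted Clifford module, with projective Dirac family $D$, then $I(\hind\,x)=\ind D^+$. If $\ker D$ has constant rank, then $\hind\,x=[\ker D]+a(\tilde\eta)$, where $\tilde\eta$ is the twisted eta form.
\item If $T(M|B)$ has a spin$^c$ structure with connection, then $\hind$ equals the topological index in twisted differential $K$-theory.
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the index formula of \cite{BG}. For trivial $\maL$, part (3) is the theorem of \cite{FL}, from which the spin$^c$ hypothesis is inherited. No new heat kernel estimates are needed: Theorems \ref{main} and \ref{unique} show that the untwisted analysis already determines the twisted index.

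We also prove that splittings detect all classes in the equivariant theory, which includes the groups studied by Freed, Hopkins and Teleman \cite{FHT}.

\begin{theorem}\label{equivariant}
Let $G$ be a compact Lie group, $B$ a closed $G$-manifold and $\tau\in H^3_G(B,\Z)$. For every nonzero $x\in K^*_{G,\tau}(B)$ there are a compact $G$-manifold $N$ and a $G$-map $f\colon N\to B$ such that $f^*\tau=0$ and $f^*x\neq0$.
\end{theorem}

Section \ref{prelim} fixes notation. Theorems \ref{main} and \ref{equivariant} are proved in Section \ref{splitting}, Theorem \ref{unique} in Section \ref{differential}, and Theorem \ref{index} in Section \ref{dirac}.

The closest earlier result is Khorami's universal coefficient theorem \cite{Kh}. It expresses twisted $K$-homology through the $K$-homology of the infinite dimensional bundle $P\to B$ of twisted lines, and it is the case $F=S^0$ of Proposition \ref{exact} below. We use Snaith's theorem \cite{Sn} to obtain exactness with arbitrary finite coefficients. This is what allows the passage to cohomology, torsion included, and to a finite dimensional manifold. Other finite dimensional descriptions of twisted $K$-groups use bundle gerbe modules, for torsion gerbes \cite{BCMMS}, vectorial bundles \cite{Go}, or geometric cycles \cite{BCW}.

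For arbitrary twists the Gysin map, its relation to the analytic index and the Riemann--Roch formula are known from \cite{CW,CRW,CMW}. What is new in Theorem \ref{index} is the differential refinement. Models of twisted differential $K$-theory were proposed in \cite{CMW,BN,GL} and, for torsion gerbes, in \cite{Pa}. We know of no earlier uniqueness theorem for them. The untwisted one is due to Bunke and Schick \cite{BS2}.

\section{Preliminaries}\label{prelim}

Manifolds are smooth and compact. They may have corners, and components of different dimensions.

\subsection{Gerbes and twisted bundles}

We follow the conventions of \cite[Section 2]{BG}, with the formal variable $u$ set equal to $1$. Every gerbe is unitary and comes with a connection $(\nabla_{\alpha\beta},\omega_\alpha)$. Its curvature is a closed $3$-form $\varOmega$, and $H^*_\maL(B)$ is the $\Z_2$-graded cohomology of real forms with differential $d_\varOmega=d+\varOmega\wedge{}$.

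Twisted bundles of finite rank are Hermitian and carry unitary connections. The curvature $\theta^E=\nabla_\alpha^2+\omega_\alpha$ of such a bundle $E$ is globally defined, and $\Ch(E)=\tr e^{-\theta^E/2\pi i}$ is $d_\varOmega$-closed. For a line bundle we write $\Ch(T)=e^{c(T)}$.

Let $\maG$ be the following category. Its objects are the pairs $(B,\maL)$. A morphism $(N,\maL')\to(B,\maL)$ is a pair $(f,T)$, where $f\colon N\to B$ is smooth and $T$ is an isomorphism class of line bundles with connection twisted by $f^*\maL\otimes\maL'^{-1}$. Composition is by pull-back and tensor product. A splitting is a morphism whose source has the trivial gerbe with trivial connection. The twisted de Rham complex is a contravariant functor on $\maG$, through
\[
\rho\longmapsto\rho_T=e^{-c(T)}\wedge f^*\rho .
\]

\subsection{Twisted $K$-theory}\label{twistedK}

We use the following standard facts \cite{AS1,AS2,BCMMS,MS}. Every gerbe has a twisted Hilbert bundle $\maH$ of infinite rank, with norm-smooth unitary transition maps and a unitary connection. The group $K^*_\maL(B)$ is the $K$-theory of the algebra of compact operators on $\maH$. It is also the $K$-theory of the dense subalgebra $\maA$ of smooth sections of trace class operators. If $\maL$ is torsion, $K^0_\maL(B)$ is the Grothendieck group of twisted bundles of finite rank.

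Twisted $K$-theory is a contravariant functor on $\maG$, through $x\mapsto f^*x\otimes T^{-1}$. There is a natural Chern character $\ch\colon K^*_\maL(B)\to H^*_\maL(B)$. It is the usual one for the trivial gerbe, and it induces an isomorphism $K^*_\maL(B)\otimes\R\cong H^*_\maL(B)$. In particular
\begin{equation}\label{torus}
H^{odd}_\maL(B)/\ch K^{-1}_\maL(B)\cong K^{-1}_\maL(B)\otimes\R/\Z .
\end{equation}

\subsection{Differential $K$-theory}

We write $\hK(N)$ for the ordinary differential $K$-group of degree zero \cite{BS1,FL}. It is a ring, generated as a group by classes $[E]$ of bundles with connection and classes $a(\phi)$ of odd forms. There are natural maps $I$ to $K^0(N)$ and $R$ to closed even forms, with
\[
R[E]=\Ch(E),\qquad R\circ a=d,\qquad [E]\cdot a(\phi)=a(\Ch(E)\wedge\phi).
\]
The sequence
\[
K^{-1}(N)\xrightarrow{\ch}\Omega^{odd}(N)/\im d\xrightarrow{a}\hK(N)\xrightarrow{I}K^0(N)\to0
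\]
is exact. Hence $\ker I\cap\ker R\cong K^{-1}(N)\otimes\R/\Z$.

For $x\in\hK([0,1]\times N)$ one has the homotopy formula
\begin{equation}\label{homotopy}
x|_1-x|_0=a\Big(\int_{[0,1]}R(x)\Big).
\end{equation}
To see this, write $x$ as the sum of a class pulled back from $N$ and a class $a(\phi)$, and apply Stokes' theorem to $\phi$. The same argument applies to any differential refinement, twisted or not.

\section{The splitting principle}\label{splitting}

\subsection{Twisted $K$-theory and spectra}

Let $\PP^\infty=K(\Z,2)$ be the classifying group of line bundles. Let $P\to B$ be the principal $\PP^\infty$-bundle of $\maL$-twisted lines; up to homotopy it is the projective bundle of $\maH$. We replace $P$ by a CW complex. Homotopy classes of maps $\varphi\colon N\to P$ correspond to concordance classes of splittings $(N,f,T)$. We normalize the action so that, for $L\colon N\to\PP^\infty$, the map $L\cdot\varphi$ corresponds to $T\otimes L^{-1}$.

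Put $\bA=\Sigma^\infty_+\PP^\infty$. This is a commutative ring spectrum, and $Q=\Sigma^\infty_+P$ is an $\bA$-module. Let $\bK$ be the complex $K$-theory spectrum. We need two known results.

\smallskip
\noindent(a) \emph{Snaith's theorem} \cite{Sn}. Let $\beta\in\pi_2\bA$ be the class of $\PP^1\subset\PP^\infty$. The ring map $\bA\to\bK$ which sends a line bundle to its $K$-class induces an equivalence $\bA[\beta^{-1}]\simeq\bK$.

\smallskip
\noindent(b) \emph{Twisted classes are equivariant maps from $P$ to $\bK$} \cite{ABG}; see \cite{AGG,HS} for the comparison with the operator definition. Precisely, put $\bM=\bK\wedge_\bA Q$ and let $\varepsilon\colon\bK\wedge Q\to\bM$ be the projection. Then
\[
K^n_\maL(B)\cong[\bM,\Sigma^n\bK]_\bK ,
\]
where the right side denotes homotopy classes of $\bK$-module maps. If $\varphi\colon N\to P$ corresponds to $(N,f,T)$, then $x_T$ is the composite
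\[
\bK\wedge N_+\xrightarrow{\varphi}\bK\wedge Q\xrightarrow{\varepsilon}\bM\xrightarrow{x}\Sigma^n\bK .
\]

Let $d_0,d_1\colon\bK\wedge\bA\wedge Q\to\bK\wedge Q$ be given by the actions of $\bA$ on $\bK$ and on $Q$ respectively.

\begin{proposition}\label{exact}
For every finite spectrum $F$ the sequence
\[
[F,\bK\wedge\bA\wedge Q]\xrightarrow{\,d_0-d_1\,}[F,\bK\wedge Q]\xrightarrow{\ \varepsilon\ }[F,\bM]\longrightarrow0
\]
is exact.
\end{proposition}

\begin{proof}
Consider first the analogous maps with $\bA$ in place of $\bK$:
\[
\bA\wedge\bA\wedge Q\rightrightarrows\bA\wedge Q\xrightarrow{\ \varepsilon\ }Q .
\]
Inserting the unit on the left gives maps $s_0\colon Q\to\bA\wedge Q$ and $s_1\colon\bA\wedge Q\to\bA\wedge\bA\wedge Q$. They satisfy
\[
\varepsilon s_0=1,\qquad d_0s_1=1,\qquad d_1s_1=s_0\varepsilon .
\]
Hence the sequence of graded groups
\[
[F,\bA\wedge\bA\wedge Q]_*\xrightarrow{\,d_0-d_1\,}[F,\bA\wedge Q]_*\xrightarrow{\ \varepsilon\ }[F,Q]_*\longrightarrow0
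\]
is exact. The maps $s_0,s_1$ are not $\bA$-linear, but $d_0,d_1,\varepsilon$ are linear for the action on the leftmost factor. So this is an exact sequence of $\pi_*\bA$-modules, and it remains exact when $\beta$ is inverted. Since $F$ is finite, (a) gives
\[
[F,E]_*[\beta^{-1}]=[F,\bK\wedge_\bA E]_*
\]
for every $\bA$-module $E$. The localized sequence is therefore the one in the statement.
\end{proof}

\begin{proposition}\label{section}
There are a finite subcomplex $X\subset P$ and a $\bK$-module map $s\colon\bM\to\bK\wedge X_+$ such that $\varepsilon s\simeq1$.
\end{proposition}

\begin{proof}
The module $\bM$ is built from finitely many free cells, one for each cell of $B$. Thus $\pi_0\bM$ and $\pi_1\bM$ are finitely generated. Decompose them into cyclic groups. The generator of an infinite cyclic summand is a map from a sphere to $\bM$. The generator of a summand $\Z/k$ extends to a map from a mod $k$ Moore spectrum. Let $j\colon F\to\bM$ be the wedge of these maps. Its $\bK$-linear extension $\bK\wedge F\to\bM$ is an isomorphism on homotopy groups, hence an equivalence.

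By Proposition \ref{exact}, $j$ lifts to $\bK\wedge Q$. As $F$ is finite, the lift factors through $\bK\wedge X_+$ for some finite subcomplex $X$. Let $s$ be its $\bK$-linear extension.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{section}, $s^*$ is a left inverse of the map $K^*_\maL(B)\to K^*(X)$. Embed $X$ in a Euclidean space and let $N$ be the double of a smooth regular neighborhood. Then $N$ is closed and retracts onto $X$. The map $N\to X\subset P$ defines a splitting through which $K^*_\maL(B)\to K^*(X)$ factors. This proves (1). It also proves injectivity in (2), since a split injection remains injective after tensoring with $\Lambda$.

For surjectivity let $y$ be a descent class with values in $K^n\otimes\Lambda$. The second condition in \eqref{descent} shows that $y_T$ is independent of the connection on $T$. The first, applied to $[0,1]\times N$, shows that it depends only on the concordance class of the splitting. Every finite complex is homotopy equivalent to a manifold. So $y$ assigns to each map $\varphi\colon Y\to P$ from a finite complex a class $y(\varphi)\in K^n(Y)\otimes\Lambda$. This class is natural in $Y$, depends only on the homotopy class of $\varphi$, and satisfies
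\begin{equation}\label{equiv}
y(L\cdot\varphi)=L\cdot y(\varphi)\qquad\text{for all }L\colon Y\to\PP^\infty .
\end{equation}

Let $E=\bK\wedge F$ with $F$ finite. Then
\[
[E,\bK\wedge Q]_\bK=\varinjlim_Y\,[E,\bK\wedge Y_+]_\bK ,
\]
where $Y$ runs over the finite subcomplexes of $P$. Hence every module map $v\colon E\to\bK\wedge Q$ gives a well defined element
\[
v^*y\in[E,\Sigma^n\bK]_\bK\otimes\Lambda ,
\]
which is additive in $v$ and natural in $E$.

We claim that $v^*y$ depends only on $\varepsilon v$. Suppose that $\varepsilon v=0$. By Proposition \ref{exact}, $v=(d_0-d_1)w$ for some $w\colon E\to\bK\wedge\bA\wedge Q$. The map $w$ factors through $\bK\wedge(\PP^m\times Y)_+$ for some $m$ and some finite $Y\subset P$. Let $L$ and $\varphi$ be the projections of $\PP^m\times Y$ to $\PP^\infty$ and $P$. On this complex $d_0$ pulls $y$ back to $L\cdot y(\varphi)$, and $d_1$ pulls it back to $y(L\cdot\varphi)$. These agree by \eqref{equiv}. Thus $v^*y=0$, which proves the claim.

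Now put $x=s^*y\in K^n_\maL(B)\otimes\Lambda$, and let $\varphi\colon N\to P$ correspond to a splitting $(N,f,T)$. The two maps
\[
\varphi,\ s\varepsilon\varphi\colon\bK\wedge N_+\to\bK\wedge Q
\]
have the same composite with $\varepsilon$. By the claim,
\[
y_T=\varphi^*y=(s\varepsilon\varphi)^*y=(\varepsilon\varphi)^*x=x_T .
\]
This proves (2). For de Rham cohomology take $\Lambda=\R$ and apply the Chern character.
\end{proof}

\begin{remark}\label{sphere}
Let $B=S^3$ and let $\delta$ be $k>0$ times the generator. Then $K^1_\maL(B)=\Z/k$, generated by a class supported in a ball. The collapse map $X=S^2\cup_ke^3\to S^3$ kills $\delta$, and it maps $K^1_\maL(B)$ isomorphically onto $K^1(X)=\Z/k$.

In contrast, $\pi^*\delta$ is never torsion for a fibration with compact fiber $Z$. The argument is classical. If it were torsion, the Wang derivation $\partial$ of $H^*(Z,\mathbb Q)$, which has degree $-2$, would satisfy $\partial z=1$ for some $z\in H^2(Z,\mathbb Q)$. Then $\partial z^j=jz^{j-1}$, so no power of $z$ could vanish.
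\end{remark}

\subsection{The equivariant case}

Following \cite{AS1}, represent $\tau$ by a stable $G$-equivariant bundle $P\to B$ of projective Hilbert spaces. The group $K^*_{G,\tau}(B)$ is defined by invariant sections of the associated bundles of Fredholm operators. A $G$-map $\varphi\colon N\to P$ trivializes $\tau$ over $N$ and turns $x$ into a class $x_\varphi\in K^*_G(N)$. The first two reductions below are the standard ones of \cite{At,Se}.

\begin{proof}[Proof of Theorem \ref{equivariant}]
We look for $\varphi$ with $x_\varphi\ne0$. We may replace $B$ by any closed $G$-manifold over $B$ on which $x$ remains nonzero.

\emph{Step 1: reduction to a torus.} Embed $G$ in a unitary group $U$ with maximal torus $A$, and put $B'=U\times_GB$. Then $K^*_{G,\tau}(B)=K^*_{U,\tau}(B')$. Restriction from $U$ to $A$ is injective, because push-forward along $U/A$ is a left inverse. If $N\to B'$ solves the problem for $A$, then $U\times_AN\to B'$ solves it for $U$. The fiber of $U\times_AN$ over the base point of $U/G$ then solves it for $G$. So assume $G=A$.

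\emph{Step 2: reduction to constant cyclic isotropy.} By induction over cells, $K^*_{A,\tau}(B)$ is finitely generated over the Noetherian representation ring $R(A)$. Choose a maximal ideal $\mathfrak m$ at which the localization of $x$ is nonzero. The field $R(A)/\mathfrak m$ is finite. Hence the characters $\chi$ with $1-\chi\in\mathfrak m$ form the annihilator $C^\perp$ of a finite cyclic subgroup $C\subset A$.

Let $\chi\in C^\perp$, and let $S(m\chi)$ be the unit sphere in the sum of $m$ copies of $\chi$. By the Gysin sequence, the kernel of the pull-back to $B\times S(m\chi)$ consists of the multiples of $(1-\chi)^m$. By Krull's intersection theorem, $x$ therefore remains nonzero at $\mathfrak m$ on $B\times S(m\chi)$ when $m$ is large. Do this in turn for a finite set of generators of $C^\perp$. Then all isotropy groups are contained in $C$.

If $H$ is a proper subgroup of $C$, some character $\chi$ of $A$ is trivial on $H$ but not on $C$. The element $1-\chi$ is invertible at $\mathfrak m$ and annihilates the twisted $K$-theory of $A/H$. By induction over cells, restriction to $B^C$ is an isomorphism at $\mathfrak m$. So assume that every isotropy group equals $C$.

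\emph{Step 3: reduction to Theorem \ref{main}.} A projective representation of the cyclic group $C$ is a sum of one dimensional ones. Thus the fixed set of $C$ in a fiber of $P$ is the disjoint union of the projective spaces of the $|C|$ isotypic components. These have infinite dimension, by stability. Consequently $P^C$ is a bundle of projective Hilbert spaces over a finite covering $\widetilde B$ of $B$. The group $A/C$ acts freely on both. The quotient is a bundle of projective Hilbert spaces $P_0\to B_0=\widetilde B/A$, with some class $\tau_0$.

An operator commuting with $C$ is the sum of its isotypic parts. This gives an isomorphism
\[
K^*_{A,\tau}(B)\cong K^*_{\tau_0}(B_0).
\]
Let $x_0\neq0$ correspond to $x$. By Theorem \ref{main} there is a map $\varphi_0\colon N_0\to P_0$ with $(x_0)_{\varphi_0}\neq0$. Put $N=N_0\times_{P_0}P^C$. This is a principal $A/C$-bundle over $N_0$, with an $A$-map $\varphi\colon N\to P$. The $C$-invariant part of $x_\varphi\in K^*_A(N)$ lies in $K^*_{A/C}(N)=K^*(N_0)$, and it equals $(x_0)_{\varphi_0}$. Hence $x_\varphi\neq0$.
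\end{proof}

\section{Twisted differential $K$-theory}\label{differential}

\begin{definition}\label{refinement}
A \emph{differential refinement} of twisted $K$-theory is a contravariant functor $\check K$ from $\maG$ to abelian groups, with natural homomorphisms $I$, $R$ and $a$ such that:
\begin{enumerate}
\item the sequence
\[
K^{-1}_\maL(B)\xrightarrow{\ch}\Omega^{odd}(B)/\im d_\varOmega\xrightarrow{a}\check K_\maL(B)\xrightarrow{I}K^0_\maL(B)\to0
\]
is exact;
\item $R$ takes values in $d_\varOmega$-closed even forms, $R\circ a=d_\varOmega$, and $R(x)$ represents $\ch I(x)$.
\end{enumerate}
\end{definition}

\subsection{Existence}

Recall that $\hK_\maL(B)$ is the group of families $y_T\in\hK(N)$ satisfying \eqref{descent}. It is a functor on $\maG$, by composition of morphisms. For the trivial gerbe it equals $\hK(B)$. We define the three maps as follows.

Put $a(\phi)=(a(\phi_T))$. The classes $I(y_T)$ form a descent class, so by Theorem \ref{main} they come from a unique $I(y)\in K^0_\maL(B)$. By \eqref{descent}, the form $e^{c(T)}\wedge R(y_T)$ is independent of $T$ and natural in $(N,f)$. The inclusion of a small closed ball in $B$ admits a splitting, and the forms on such balls glue to a $d_\varOmega$-closed form $R(y)$ on $B$. The identity $R(y)_T=R(y_T)$ holds for every splitting, as one checks on small balls in $N$.

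A twisted bundle $E$ of finite rank defines the class $[E]=([f^*E\otimes T^{-1}])$. Its curvature is $\Ch(E)$, and its underlying class is that of $E$.

To prove that $I$ is surjective we need an untwisted lemma. A \emph{cycle} on $N$ is a triple $\xi=(\maH,\nabla,p)$. Here $\maH$ is an ordinary Hilbert bundle, $\nabla$ is a unitary connection, and $p$ is a projection in $M_n(\maA^+)$, where $\maA^+$ is the unitalization of the algebra of smooth trace class sections. Let $p_\infty\in M_n(\C)$ be the scalar part of $p$, and let $\theta$ and $\theta_p$ be the curvatures of $\nabla$ and $p\nabla p$. The Chern form
\[
\Ch(\xi)=\Tr\big(p\,e^{-\theta_p/2\pi i}-p_\infty e^{-\theta/2\pi i}\big)
\]
is closed \cite{BCMMS}. It is natural, and $\Ch(\xi\otimes L)=e^{c(L)}\wedge\Ch(\xi)$.

\begin{lemma}\label{lift}
Every cycle $\xi$ has a class $\hat c(\xi)\in\hK(N)$ with $I(\hat c(\xi))=[p]-[p_\infty]$. It is natural in $N$, and $\hat c(\xi\otimes L)=L\cdot\hat c(\xi)$.
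\end{lemma}

\begin{proof}
Call $\xi$ \emph{finite} if it is given with a parallel subbundle $V\subset\maH$ of finite rank such that $p=p_\infty$ on $(V^\perp)^n$. A finite cycle has the class $[\xi]=[pV^n]-[p_\infty V^n]\in\hK(N)$, whose curvature is $\Ch(\xi)$.

Every cycle can be deformed to a finite one. Indeed, $\maH$ is trivial by Kuiper's theorem. So it has a subbundle $V'$ of finite rank whose projection $q$ makes $q(p-p_\infty)q$ as close to $p-p_\infty$ as we wish. Move $\nabla$ linearly to $q\nabla q+(1-q)\nabla(1-q)$. Move $p$ linearly to $p_\infty+q(p-p_\infty)q$, and retract this path to projections by functional calculus.

Choose a homotopy $\tilde\xi$, that is a cycle on $[0,1]\times N$, from a finite cycle $\xi_0$ to $\xi$. Put
\[
\hat c(\xi)=[\xi_0]+a\Big(\int_{[0,1]}\Ch(\tilde\xi)\Big).
\]
To see that this is independent of the choice, we must show that
\begin{equation}\label{indep}
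[\xi_1]-[\xi_0]=a\Big(\int_{[0,1]}\Ch(\tilde\xi)\Big)
\end{equation}
for any homotopy $\tilde\xi$ between finite cycles $\xi_0$ and $\xi_1$.

Apply the deformation above to $\tilde\xi$. We can choose $V'$ to contain the given subbundles $V$ over the two ends. To do so, take a large constant subspace in a trivialization, which nearly contains them, and move it by a gauge transformation close to the identity. Over the ends the deformation then fixes $p$, and changes $\nabla$ only on $V^\perp$. So it changes neither the Chern forms nor the classes $[\xi_0]$, $[\xi_1]$. By Stokes' theorem on the square, the integral in \eqref{indep} changes by an exact form. For the resulting finite homotopy, \eqref{indep} is the formula \eqref{homotopy}.

Pull-back and tensor product with $L$ preserve finite cycles, which gives the remaining assertions.
\end{proof}

\begin{proposition}\label{existence}
The functor $\hK$ is a differential refinement of twisted $K$-theory.
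\end{proposition}

\begin{proof}
The identities $R\circ a=d_\varOmega$ and $I\circ a=0$ hold on every splitting, hence on $B$. The classes $[R(y)]$ and $\ch I(y)$ agree on every splitting, so they are equal by Theorem \ref{main}.

Let $x\in K^0_\maL(B)$. By Section \ref{twistedK}, $x=[p]-[p_\infty]$ for a projection $p$ over the algebra $\maA^+$ of a twisted Hilbert bundle $\maH$ with connection. For each splitting, $f^*\maH\otimes T^{-1}$ is an ordinary Hilbert bundle with connection. Together with $f^*p$ it forms a cycle $\xi_T$. By Lemma \ref{lift} the family $(\hat c(\xi_T))$ is a descent class, and $I$ maps it to $x$. Thus $I$ is surjective.

Suppose that $I(y)=0$. Then $R(y)$ is $d_\varOmega$-exact, so after subtracting some $a(\phi)$ we may assume $R(y)=0$. Each $y_T$ then lies in $K^{-1}(N)\otimes\R/\Z$. By Theorem \ref{main} with $\Lambda=\R/\Z$, the family $(y_T)$ comes from $K^{-1}_\maL(B)\otimes\R/\Z$. By \eqref{torus}, $y$ is in the image of $a$.

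Finally, $a(\phi)=0$ if and only if $\phi$ is $d_\varOmega$-closed and its class in the group \eqref{torus} vanishes on every splitting. By Theorem \ref{main} this says that $[\phi]\in\ch K^{-1}_\maL(B)$.
\end{proof}

\subsection{Uniqueness}

The first part of the next lemma is known \cite{BS2}. We include the argument because we also need the action of line bundles.

\begin{lemma}\label{trivial}
Let $\check K$ be a differential refinement. On manifolds with the trivial gerbe there is a unique natural isomorphism $\Phi\colon\hK\to\check K$ commuting with $I$, $R$ and $a$. It commutes with the action of line bundles with connection.
\end{lemma}

\begin{proof}
Both functors are additive on disjoint unions, so let $N$ be connected. Let $U$ be a product of complex Grassmannians. Then $H^{odd}(U,\R)=0$. Hence $(I,R)$ identifies both $\hK(U)$ and $\check K(U)$ with the group of pairs $(z,\rho)$ such that $\ch z=[\rho]$. This forces the definition of $\Phi$ on $U$.

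Every element of $\hK(N)$ has the form $g^*v+a(\phi)$, with $g\colon N\to U$ for some such $U$. We must send it to $g^*\Phi(v)+a(\phi)$. Sums and differences of such expressions have the same form, on products of the manifolds $U$. So it suffices to show that $g^*v+a(\phi)=0$ implies $g^*\Phi(v)+a(\phi)=0$.

In this case $g^*I(v)=0$. Hence $I(v)$ is the pull-back of a class of rank zero under a map $k$ from $U$ to a large Grassmannian, with $kg$ null-homotopic. Replacing $g$ by $kg$ and changing $\phi$, we may assume that $g$ is null-homotopic and that $v$ has rank zero. Both $v$ and $\Phi(v)$ vanish at a point. By \eqref{homotopy}, $g^*v$ and $g^*\Phi(v)$ are equal to $a(\sigma)$, in their respective groups, for one and the same form $\sigma$. The kernel of $a$ is the same in both theories, and the implication follows.

The map $\Phi$ is natural and commutes with $I$, $R$, $a$. It is an isomorphism by the five lemma. Every line bundle with connection is pulled back from some $\PP^m$ \cite{NR}. Compatibility with line bundles thus reduces to classes $a(\phi)$, where it holds by naturality of $a$, and to classes on $U\times\PP^m$, which are determined by $I$ and $R$.
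\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The first assertion is Proposition \ref{existence}. Let $\check K$ be another refinement. By Lemma \ref{trivial}, the formula $x\mapsto(\Phi^{-1}(x_T))$ defines a natural map $\check K_\maL(B)\to\hK_\maL(B)$. It commutes with $R$ and $a$ by construction, and with $I$ by Theorem \ref{main}. By the five lemma it is an isomorphism. A natural map to $\hK$ is determined by its values on trivial gerbes, where it is unique by Lemma \ref{trivial}.

For the last assertion take the disjoint union of the splitting in Theorem \ref{main}(1) and finitely many balls covering $B$. If $y$ vanishes on it, then $R(y)=0$ and $I(y)=0$. So $y$ lies in $K^{-1}_\maL(B)\otimes\R/\Z$, and this group injects into $K^{-1}(N)\otimes\R/\Z$. Hence $y=0$.
\end{proof}

\section{Dirac operators and the index theorem}\label{dirac}

Let $\pi\colon M\to B$ be as in Theorem \ref{index}. Let $\widehat A(M|B)$ be the $\widehat A$-form of the connection on $T(M|B)$ defined by the metric and the horizontal distribution.

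The gerbe $\maS$ has structure group $\pm1$, so it is flat and its square is trivial. The local spinor bundles form an $\maS$-twisted bundle $S$. The map $W\mapsto\maE=S\otimes W$ identifies graded $(\pi^*\maL\otimes\maS)$-twisted bundles with the horizontally $\maL$-twisted Clifford modules of \cite{BG}, with their Clifford connections. Under it $\Ch(W)$ is the relative Chern character form of $\maE$. By the class of $\maE$ we mean $[W]=[W^+]-[W^-]$. Such modules exist only when $\pi^*\delta$ is torsion, but the group $\hK_{\pi^*\maL\otimes\maS}(M)$ is always defined.

\subsection{Ordinary families}

In this subsection $\maL$ is trivial, so $\maE=S\otimes W$ is an ordinary Clifford module, with Dirac family $D$. The local index theorem \cite{Bi} and its transgression \cite{BC} give a class $J(W)\in\hK(B)$. It is the class of the geometric family in \cite{BS1}, and for spin$^c$ fibers it is the analytic index of \cite{FL}. We use the following known properties.
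\begin{enumerate}
\item[(J1)] $J$ is natural under base change and additive in $W$. It changes sign when the grading is reversed, and $J(W\otimes\pi^*L)=L\cdot J(W)$.
\item[(J2)] $I(J(W))=\ind D^+$ and $R(J(W))=\int_{M|B}\widehat A(M|B)\wedge\Ch(W)$.
\item[(J3)] If $\ker D$ has constant rank, then $J(W)=[\ker D]+a(\tilde\eta)$. Here $\tilde\eta$ is the Bismut--Cheeger eta form, normalized so that $d\tilde\eta=R(J(W))-\Ch(\ker D)$.
\end{enumerate}
Since $\maS$ is torsion, every element of $\hK_\maS(M)$ has the form $[W]+a(\phi)$.

\begin{lemma}\label{ordinary}
The formula
\[
\hind\big([W]+a(\phi)\big)=J(W)+a\Big(\int_{M|B}\widehat A(M|B)\wedge\phi\Big)
\]
defines a homomorphism $\hK_\maS(M)\to\hK(B)$. It commutes with base change and with multiplication by line bundles from $B$.
\end{lemma}

\begin{proof}
By (J1), we need only show that the right side vanishes when $[W]+a(\phi)=0$. In that case $W^+$ and $W^-$ are stably isomorphic. Adding the same bundle with connection to both changes neither $[W]$ nor $J(W)$. So assume that they are one bundle with two connections.

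Join the connections by a path. This gives a graded bundle $\widetilde W$ on $[0,1]\times M$ which equals $W$ at $1$ and has equal even and odd parts at $0$. Put $\sigma=\int_{[0,1]}\Ch(\widetilde W)$. Applying \eqref{homotopy} to $[\widetilde W]$ and to $J(\widetilde W)$, we get
\[
[W]=a(\sigma),\qquad J(W)=a\Big(\int_{M|B}\widehat A(M|B)\wedge\sigma\Big).
\]
Thus $a(\sigma+\phi)=0$, so $\sigma+\phi$ represents $\ch z$ for some $z\in K^{-1}_\maS(M)$. Represent $z$ by a Clifford module on $S^1\times M$. By (J2) for the fibration $S^1\times M\to S^1\times B$, the form $\int_{M|B}\widehat A(M|B)\wedge(\sigma+\phi)$ represents an element of $\ch K^{-1}(B)$. Hence $a$ vanishes on it, as required.
\end{proof}

\subsection{Arbitrary gerbes}

Now let $\maL$ be arbitrary. A splitting $(N,f,T)$ of $\maL$ gives a fibration $M_N=f^*M\to N$. The pull-back of $T$ defines a morphism $(M_N,\maS)\to(M,\pi^*\maL\otimes\maS)$ in $\maG$. We write $x_T\in\hK_\maS(M_N)$ for the image of $x\in\hK_{\pi^*\maL\otimes\maS}(M)$. Thus over $N$ every class $x$ is represented by an ordinary Clifford module of finite rank and a form.

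We recall the two topological maps in Theorem \ref{index}. The Gysin map
\[
\pi_!\colon K^0_{\pi^*\maL\otimes\maS}(M)\to K^0_\maL(B)
\]
is defined by a fiberwise embedding in $B\times\R^{2j}$, the Thom isomorphism and Bott periodicity \cite{CW}. It commutes with base change and with tensoring by twisted line bundles from the base. For trivial $\maL$ it sends the class of $W$ to the topological index of the symbol of $D^+$.

A spin$^c$ structure with connection on $T(M|B)$ is an $\maS$-twisted line bundle. It identifies $\hK_{\pi^*\maL}(M)$ with $\hK_{\pi^*\maL\otimes\maS}(M)$. For trivial $\maL$, Freed and Lott \cite{FL} lift the embedding construction to a map $\ind^{top}\colon\hK(M)\to\hK(B)$, and prove that it equals their analytic index. In particular it commutes with base change and with line bundles from the base. So it acts on descent classes and defines the \emph{topological index}
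\[
\ind^{top}\colon\hK_{\pi^*\maL}(M)\to\hK_\maL(B),\qquad(\ind^{top}x)_T=\ind^{top}(x_T).
\]
By Theorem \ref{unique}, this is the only extension of their map to twisted classes which is natural under base change in $\maG$, in any model of twisted differential $K$-theory.

\begin{proof}[Proof of Theorem \ref{index}]
By Lemma \ref{ordinary}, the classes $\hind(x_T)\in\hK(N)$ satisfy \eqref{descent}. Therefore
\[
(\hind\,x)_T=\hind(x_T)
\]
defines an element of $\hK_\maL(B)$. This proves existence and uniqueness.

For (1), fix a splitting and write $x_T=[W]+a(\phi)$. By (J2) and the Atiyah--Singer theorem for ordinary families \cite{ASi},
\[
I(\hind\,x)_T=I(J(W))=\pi_!I(x_T)=(\pi_!I(x))_T .
\]
Theorem \ref{main} now gives $I(\hind\,x)=\pi_!I(x)$. Similarly, by (J2),
\[
R(\hind\,x)_T=\int_{M_N|N}\widehat A(M_N|N)\wedge R(x_T)=\Big(\int_{M|B}\widehat A(M|B)\wedge R(x)\Big)_T .
\]
Forms are determined on small balls, so the curvature formula follows.

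For (2), let $x=[W]$. The index of the projective family $D$ is defined by an idempotent built from a parametrix \cite[Section 3]{BG}. We view it in $K^0_\maL(B)$ through the natural map from smoothing to compact operators. Over a splitting, $D$ becomes the ordinary Dirac family $D_T$ of $W\otimes T^{-1}$, and the parametrix becomes a parametrix of $D_T$. Hence
\[
(\ind D^+)_T=\ind D_T^+=I(\hind\,x)_T ,
\]
and Theorem \ref{main} gives $I(\hind\,x)=\ind D^+$.

Suppose that $\ker D$ has constant rank, so that it is an $\maL$-twisted bundle with the projected connection. Tensoring a family by a line bundle $L$ from the base multiplies its eta form by $e^{c(L)}$. So the eta forms $\tilde\eta_\alpha$ of the local families define a global form, the \emph{twisted eta form}, by
\[
\tilde\eta|_{U_\alpha}=e^{-\omega_\alpha/2\pi i}\wedge\tilde\eta_\alpha ,
\]
and $\tilde\eta_T$ is the eta form of $D_T$. By (J3), the classes $\hind\,x$ and $[\ker D]+a(\tilde\eta)$ agree on every splitting. Hence they are equal.

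For (3), the theorem of Freed and Lott gives $\hind(x_T)=\ind^{top}(x_T)$ on every splitting. Therefore
\[
\hind\,x=\ind^{top}x\qquad\text{in }\hK_\maL(B).\qedhere
\]
\end{proof}

\end{document}
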